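\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qq}{\langle\bar qq\rangle}
\newcommand{\bS}{\mathbf S}
\newcommand{\bj}{\mathbf j}
\newcommand{\bpi}{\boldsymbol\pi}

\begin{document}

\title{\Large\bf Mixing angle of bottom--charm baryons\\ from hyperfine splittings in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive in nonrelativistic QCD a formula that gives the
$\Xi_{bc}$--$\Xi'_{bc}$ and $\Omega_{bc}$--$\Omega'_{bc}$ mixing angles in terms of baryon
mass differences alone. It does not require a pointlike diquark, and its corrections start at
second order in $1/m_c-1/m_b$. We estimate them at $2^\circ$. Since the $bcq$ masses are
not yet measured, we also evaluate the angles from existing lattice results and meson splittings,
and find $\varphi_{\Xi_{bc}}=27.2^\circ\pm3.5^\circ$ and
$\varphi_{\Omega_{bc}}=27.0^\circ\pm3.4^\circ$. The QCD sum rule that gave the smaller values
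$16^\circ\pm5^\circ$ and $18^\circ\pm6^\circ$ is shown to violate heavy quark spin symmetry.
\end{abstract}

PACS numbers: 12.39.Hg, 11.55.Hx, 14.20.Mr, 14.20.Lq

\section{Introduction}

The spectroscopy of doubly heavy baryons has become an experimental subject. The LHCb
Collaboration established the $\Xi_{cc}^{++}$ in 2017 \cite{LHCb} and has recently reported the
$\Xi_{cc}^+$ and $\Omega_{cc}^+$. The bottom--charm baryons are still missing, and the searches
for them rely on predicted lifetimes and decay modes (see \cite{CLX} for the present status).

Heavy quark spin symmetry \cite{SW} places the lowest $bcq$ baryons in a multiplet with one
spin--3/2 and two spin--1/2 members. In the latter the $bc$ pair can have spin 0 or 1, and the
hyperfine interaction mixes the two configurations. The mixing angle is a ratio of hyperfine
couplings, so it need not be small. It strongly affects semileptonic and radiative widths
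\cite{RP,AHN,Ahmed}, and it changes the $\Xi_{bc}^0$ and $\Omega_{bc}$ lifetimes by almost 20\%
\cite{CLX}.

Mixing of this kind was analyzed in the quark model in \cite{Franklin}. For the $\Xi_{bc}$,
potential models give $23^\circ$ \cite{RP} and $25.5^\circ$ \cite{AHN}, and the bag model gives
$23^\circ$ \cite{bag}, while a Bethe--Salpeter calculation finds only a small effect \cite{BS}.
These values have no controlled uncertainty, and the latest lifetime analysis varies the angle by
$\pm10^\circ$ \cite{CLX}. To our knowledge, the only determination based directly on QCD is the
sum rule of Aliev, Azizi and Savc{\i} \cite{AAS}, which gives $16^\circ\pm5^\circ$ for the
$\Xi_{bc}$ and $18^\circ\pm6^\circ$ for the $\Omega_{bc}$. The masses have been computed on the
lattice \cite{Brown}. Effective theories have been constructed for compact \cite{BVR} and
extended \cite{Soto} heavy pairs and applied to the $ccq$ and $bbq$ hyperfine splittings.

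In this paper we show that these two splittings fix the product of the $b$--light and $c$--light
hyperfine couplings in a $bcq$ baryon, with no correction of first order in heavy flavor
breaking. This leads to a mass formula for the angle, Eq.~(\ref{main}), which plays the role that
the Dalitz--von Hippel relation \cite{DvH} has in $\Sigma^0$--$\Lambda$ mixing. We also explain
why the sum rule of \cite{AAS} does not measure the angle, and we obtain new values with smaller
uncertainties.

\section{Mixing Angles of the $\Xi_{bc}$ and $\Omega_{bc}$ States from Mass Splittings}

We begin with a definition of the angle that does not involve interpolating currents. Consider
the baryon at rest in nonrelativistic QCD (NRQCD) \cite{NRQCD}, with the light fields treated
relativistically. If the operators containing the heavy quark spins are dropped, then $\bS_b$,
$\bS_c$ and $\bj=\mathbf J-\bS_b-\bS_c$ are separately conserved. Here $\bj$ includes gluons, sea
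quarks and orbital motion. In accordance with the lattice spectrum, we take the lowest level to be
isolated and to have $j^P=\frac12^+$. It then contains eight states.

Let $P_0$ project on these states and $P$ on the corresponding physical ones. The operator
$U=PP_0(P_0PP_0)^{-1/2}$ maps the first space unitarily onto the second \cite{dC}. Thus
$H_{\rm eff}=U^\dagger HU$ has the exact masses as eigenvalues, and it is invariant under
rotations and time reversal. Since
$\frac12\otimes\frac12\otimes\frac12=\frac32\oplus\frac12\oplus\frac12$, there are five
independent Hermitian scalars: the identity, three scalar products and the triple product. The
last is odd under time reversal, so
\begin{equation}
H_{\rm eff}=M_0+A_b\,\bS_b\cdot\bj+A_c\,\bS_c\cdot\bj+C\,\bS_b\cdot\bS_c~.
\label{Heff}
\end{equation}
This form is familiar from models \cite{Franklin,KR,NZ}, but it requires no model assumption.

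With the spins ordered as $(b,c,j)$, the $J=\frac12$ states with $bc$ spin 1 and 0 are
\[
|1\rangle=\frac{2\uparrow\uparrow\downarrow-\uparrow\downarrow\uparrow-\downarrow\uparrow\uparrow}{\sqrt6}~,
\qquad
|0\rangle=\frac{\downarrow\uparrow\uparrow-\uparrow\downarrow\uparrow}{\sqrt2}~.
\]
We write the lighter eigenstate as $\cos\varphi\,|1\rangle+\sin\varphi\,|0\rangle$. (The angle of
\cite{CLX} is $-\varphi$.) The heavy spins commute with $P_0$, and the first order change of a
state under $U$ is orthogonal to the unperturbed level. Hence $U^\dagger\bS_QU=\bS_Q$ up to second
order in the spin interactions. To this accuracy $\varphi$ is an observable. For example, the
polarization of the $b$ quark in the lighter baryon is $\frac13+\frac23\cos(60^\circ-2\varphi)$.

Let $M<M'$ be the spin--1/2 masses and $M^*$ the spin--3/2 mass. Each scalar product in
Eq.~(\ref{Heff}) equals $\frac14$ minus the projector on the singlet of that pair. In the basis
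$(|1\rangle,|0\rangle)$ this gives
\begin{equation}
M^*-H_{\rm eff}=\frac14
\begin{pmatrix}3(A_c+A_b)&\sqrt3\,(A_c-A_b)\\ \sqrt3\,(A_c-A_b)&A_c+A_b+4C\end{pmatrix}.
\label{matrix}
\end{equation}
In terms of $\Delta=M'-M$ and $\Sigma=2M^*-M-M'$, diagonalization yields
\begin{equation}
\begin{gathered}
\Sigma=A_c+A_b+C~,\\
\Delta\cos2\varphi=\tfrac12(A_c+A_b)-C~,\qquad
\Delta\sin2\varphi=\tfrac{\sqrt3}{2}(A_c-A_b)~,
\end{gathered}
\label{three}
\end{equation}
and therefore
\begin{equation}
\tan2\varphi=\frac{\sqrt3\,(A_c-A_b)}{A_c+A_b-2C}~.
\label{tan}
\end{equation}
For $m_b\to\infty$ the $b$ spin decouples, so $A_b$ and $C$ vanish. This is the known limit in
which the spin of the $cq$ system is conserved \cite{AHN}. In it $\varphi=30^\circ$ for every value
of $m_c$.

Before going further, let us test the sum rule of \cite{AAS} against this limit. It reads
$\tan2\varphi_{\rm SR}=2\Pi_{12}/(\Pi_{11}-\Pi_{22})$, where $\Pi_{ij}$ are the Borel transformed
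correlators of
\begin{gather*}
\eta_1=\frac{\chi_{bq,c}+\chi_{cq,b}}{\sqrt2}~,\qquad
\eta_2=\frac{2\chi_{bc,q}+\chi_{bq,c}-\chi_{cq,b}}{\sqrt6}~,\\
\chi_{12,3}=\epsilon^{ijk}\left[(q_1^{iT}\mathcal Cq_2^j)\gamma_5q_3^k
+t\,(q_1^{iT}\mathcal C\gamma_5q_2^j)q_3^k\right].
\end{gather*}
The quoted angles come from the spectral densities in Eqs.~(9)--(11) of \cite{AAS}. With $m_1=m_b$
and $m_2=m_c$, these combine into
\begin{equation}
\rho_{11}-\rho_{22}=T\,(2X-Y_b-Y_c)~,\qquad 2\rho_{12}=\sqrt3\,T\,(Y_b-Y_c)~,
\label{SR}
\end{equation}
where $T=(1-t)(2+t)$ and
\begin{align*}
X&=\frac{m_bm_c}{32\pi^4}\int\frac{d\alpha\,d\beta}{\alpha\beta}\,(1-\alpha-\beta)F~,\\
Y_b&=\frac{m_bm_q}{32\pi^4}\int\frac{d\alpha\,d\beta}{\alpha}\,F
-\frac{m_b\qq}{24\pi^2}\int d\alpha\,(1-\alpha)~,\\
Y_c&=\frac{m_cm_q}{32\pi^4}\int\frac{d\alpha\,d\beta}{\beta}\,F
-\frac{m_c\qq}{24\pi^2}\int d\alpha\,\alpha~.
\end{align*}
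Here $F=s\alpha\beta-m_b^2\beta-m_c^2\alpha$. The double integrals cover the part of the triangle
$\alpha,\beta\ge0$, $\alpha+\beta\le1$ in which $F\ge0$, and the single ones run along its edge
$\beta=1-\alpha$. The parameter $t$ cancels in the angle, so stability in $t$ is not a test of this
sum rule.

Now put $m_q=0$, $s=(m_b+E)^2$, $1-\alpha=y/m_b$ and $\beta=z/m_b$, and let $m_b\to\infty$. Then
$F\to z(2E-y)-m_c^2$, and the edge becomes $|y-E|\le k(E)\equiv\sqrt{E^2-m_c^2}$. In $X$ we
integrate over $y$ and substitute $z+m_c^2/z=2E'$. Apart from a common factor $1/(4\pi^4m_b)$, the
result is
\begin{equation}
X=m_c\!\int_{m_c}^E\!dE'\,k(E')(E-E')^2~,\quad Y_b=aEk(E)~,\quad Y_c=am_ck(E)~,
\end{equation}
with $a=-\pi^2\qq/3$. An angle of $30^\circ$ would require the Borel integrals of $X$ and $Y_b$ to
be equal, although the first is perturbative and the second is proportional to the condensate.
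Moreover, $Y_b-Y_c$ contains the factor $E-m_c$. At fixed energies above threshold
$\tan2\varphi_{\rm SR}$ therefore falls like $1/m_c$, whereas its exact value is $\sqrt3$.

The reason can be read off from the currents. Keep only the upper components of $b$ and $c$, and
let $q_+$ and $q_-$ be the upper and lower components of the light field. Write $[bq]$ for a spin
singlet and use $[bq]c-[cq]b=[bc]q$. The positive parity parts of $\eta_1$ and $\eta_2$ contain
$q_+$ and have the same squared norm, $3t^2/2$ in units of that of $[bc]q$. The negative parity
parts contain $q_-$ and have squared norms $3/2$ and $(1+2t)^2/6$, whose difference is $2T/3$. At
leading power, the denominator $\Pi_{11}-\Pi_{22}$ thus comes entirely from the negative parity
states, which are neglected in \cite{AAS}. We conclude that $\varphi_{\rm SR}$ is not the mixing
angle of the ground states.

We turn to the determination of the true angle. The masses supply two relations among the three
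couplings, and one more is needed. To obtain it, consider two distinguishable heavy valence quarks
with arbitrary inverse masses $x_i=1/m_i$. The NRQCD Hamiltonian is
\begin{equation}
H=H_\infty+\sum_{i=1,2}\left[\frac{x_i}{2}\,\bpi_i^2-\kappa(x_i)\,\bS_i\cdot g\mathbf B(\mathbf r_i)\right]+H'~.
\label{H}
\end{equation}
Here $H_\infty$ describes the light fields in the presence of two static sources, $\bpi_i$ are the
covariant momenta, and $\kappa=c_F(m)/m$ contains the chromomagnetic matching coefficient. The
operators in $H'$ carry two or more inverse masses.

Gluons do not distinguish flavors. If the coefficient of $\bS_1\cdot\bj$ in $H_{\rm eff}$ is
$A(x_1,x_2)$, that of $\bS_2\cdot\bj$ is therefore $A(x_2,x_1)$. Taking out the factor $\kappa$, we
can write exactly
\begin{equation}
A_c=\kappa_c\,v(\bar x,d)~,\quad A_b=\kappa_b\,v(\bar x,-d)~,\quad
\bar x=\frac{x_c+x_b}{2}~,\quad d=\frac{x_c-x_b}{2}~,
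\label{v}
\end{equation}
with a single function $v$. At $d=0$ there is an exact heavy flavor $SU(2)$ symmetry. The states
with heavy spin 1 then belong to the same triplets as the baryons with two identical heavy quarks.
If $\delta(x)$ is the hyperfine splitting of those baryons, Eq.~(\ref{matrix}) gives
\begin{equation}
v_0(x)\equiv v(x,0)=\frac{2\,\delta(x)}{3\,\kappa(x)}~.
\label{v0}
\end{equation}

It remains to identify the parameter that governs the expansion in $d$. Let $\Lambda$ be the scale
of the momenta and excitation energies of the light fields, and $p\gtrsim\Lambda$ the typical value
of the relative momentum $\mathbf p=(\bpi_c-\bpi_b)/2$. The kinetic energy in Eq.~(\ref{H}) is
\begin{equation}
\frac{\bar x}{2}\,(\bpi_c^2+\bpi_b^2)+V~,\qquad V=d\,(\bpi_c+\bpi_b)\cdot\mathbf p~.
\end{equation}
The first term describes two equal masses with the physical reduced mass $\mu=1/(2\bar x)$. We keep
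it to all orders, so the size of the pair is not expanded. In the rest frame $\bpi_c+\bpi_b$ is
minus the momentum of the light fields, and hence $V\sim d\,\Lambda p$.

The equal mass Hamiltonian is invariant under parity combined with the exchange of the heavy
quarks. This operation inverts the light fields about the midpoint of the pair, and $V$ is odd under
it. The situation is the same as for the $g$--$u$ mixing in the molecular ion HD$^+$. All rotational
and vibrational levels built on the lowest static energy have the same symmetry as the ground state,
so $V$ does not connect the ground state to them. It leads only to states with excited light fields,
across a gap of order $\Lambda$ (about $0.4$~GeV at short distances \cite{Soto}). One insertion of
$V$ thus costs a factor
\begin{equation}
\zeta=d\,p=\frac p2\left(\frac1{m_c}-\frac1{m_b}\right),
\end{equation}
which is the velocity of the midpoint.

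Two insertions can lead back to a vibrational level, whose energy denominator may be smaller than
$\Lambda$. Together they act as an operator of size $d^2\Lambda p^2$, which changes the kinetic
energy $\bar xp^2$ by the fraction $d^2\Lambda/\bar x$. The chromomagnetic matrix element feels this
through the size of the pair, that is, through terms of relative order
$\Lambda^2\langle r^2\rangle\sim\Lambda^2/p^2$. The confining force is of order $\Lambda^2$, so the
virial theorem gives $\bar xp^2\gtrsim\Lambda^2/p$. The relative change of $v$ is then
$d^2\Lambda^3/(\bar xp^2)\lesssim d^2\Lambda p\lesssim\zeta^2$, and there is no enhancement.

Finally, every operator in $H'$ that acts on $\bS_i$ contains a factor $x_i$. Relative to the
leading term, the corrections from $H'$ involve powers of $x_cp$ and $x_bp$. Since
$x_{c,b}\,p=\bar xp\pm\zeta$, they either belong to $v_0(\bar x)$ or add to the series in $\zeta$.
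Their matching coefficients depend on the masses at order $\alpha_s$, which produces second order
terms of size $\alpha_s\bar xp\,(d/\bar x)^2\le\alpha_s\zeta$. Altogether,
\begin{equation}
v(\bar x,\pm d)=v_0(\bar x)\left[1\pm c_1\zeta+O(\zeta^2,\alpha_s\zeta)\right],
\label{exp}
\end{equation}
where $c_1$ is an unknown nonperturbative number of order one at most.

This number enters the ratio of the two couplings, but it cancels in their product:
\begin{equation}
\frac{A_b}{A_c}=\frac{\kappa_b}{\kappa_c}\,(1-2c_1\zeta+\dots)~,\qquad
A_bA_c=\kappa_b\kappa_c\,v_0(\bar x)^2\,(1+\epsilon_1)~,
\label{ratio}
\end{equation}
with $\epsilon_1=O(\zeta^2,\alpha_s\zeta)$. The protection is similar to that in the
Ademollo--Gatto theorem \cite{AG}. We now use Eq.~(\ref{v0}) to eliminate $\kappa_b$ and $\kappa_c$
in favor of the splittings $\delta_{QQ}=M(\Xi^*_{QQ})-M(\Xi_{QQ})$, or their $\Omega_{QQ}$
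counterparts. This gives
\begin{equation}
A_bA_c=\frac49\,\delta_{bb}\,\delta_{cc}\,(1+\epsilon)~,\qquad
1+\epsilon=(1+\epsilon_1)\,\frac{v_0(\bar x)^2}{v_0(\bar x-d)\,v_0(\bar x+d)}~.
\label{product}
\end{equation}
The last fraction is even in $d$, so $\epsilon$ also starts at second order.

Equation (\ref{product}) is the relation we need. From Eq.~(\ref{three}),
\[
A_c+A_b=\tfrac23(\Sigma+\Delta\cos2\varphi)~,\qquad
A_c-A_b=\tfrac{2}{\sqrt3}\,\Delta\sin2\varphi~.
\]
Subtracting the squares, we find
\[
36A_bA_c=(4\Delta\cos2\varphi+\Sigma)^2+3\Sigma^2-12\Delta^2~.
\]
The quantity in parentheses equals $3(A_c+A_b-C)$. It is positive, because $C$ turns out to be about
five times smaller than $A_c+A_b$. We thus arrive at our main result,
\begin{equation}
\boxed{\;\cos2\varphi=
\frac{\sqrt{16(1+\epsilon)\,\delta_{bb}\delta_{cc}+12\Delta^2-3\Sigma^2}-\Sigma}{4\Delta}\;}
\label{main}
\end{equation}
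where $0<\varphi<90^\circ$ since $A_c>A_b$. With $\epsilon=0$, the right-hand side contains only
baryon mass differences. No quark mass, matching coefficient or wave function appears, and the value
of $C$ is not needed. The formula is exact for $m_b=m_c$. It is also exact for $m_b\to\infty$, where
$\delta_{bb}=0$ and $\Sigma=\Delta$ give $\cos2\varphi=\frac12$. Its sensitivity to the neglected
terms is
\begin{equation}
\frac{\partial\varphi}{\partial\epsilon}\bigg|_{\epsilon=0}
=-\frac{\sqrt3\,A_bA_c}{2(A_c-A_b)(A_c+A_b-C)}\simeq-20^\circ~,
\label{sens}
\end{equation}
for the couplings found below.

The size of $\epsilon$ can only be estimated. We use $m_c=1.39$~GeV and $m_b=4.75$~GeV
\cite{Bazavov}, for which Eq.~(19) and Table II of the second paper in \cite{Soto} imply
$\kappa_b/\kappa_c\simeq0.23$. The wave function obtained below has $p\simeq0.7$~GeV, so that
$\zeta\simeq0.18$ and $|\epsilon_1|\sim0.05$. The lattice ratio $\delta_{bb}/\delta_{cc}\simeq0.42$
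\cite{Brown} shows that $\ln v_0$ changes by about $0.6$ between $x_b$ and $x_c$. If it is linear in
$x^n$, the logarithm of the fraction in Eq.~(\ref{product}) is
\[
-0.6\;\frac{2\bar x^n-x_b^n-x_c^n}{x_c^n-x_b^n}~.
\]
Power corrections have $n=1$, while $\langle r^2\rangle$ has $n=\frac23$ in a linear potential and
$n=1$ in a logarithmic one. For $\frac23\le n\le\frac43$ the expression is at most $0.06$ in
magnitude. We therefore adopt $\epsilon=0\pm0.1$, which corresponds to $2^\circ$. A lattice
calculation of the splitting for two identical quarks of mass $1/\bar x=2.15$~GeV would fix the
fraction and reduce this to about $1^\circ$.

The cancellation can be checked in a solvable example. Take three particles joined by equal springs,
with contact interactions $A_Q\propto x_Q\langle\delta^3(\mathbf r_{Qq})\rangle\propto
x_Q\langle r_{Qq}^2\rangle^{-3/2}$. The covariance matrix of the ground state is proportional to the
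square root of the inverse mass matrix of the two relative coordinates. That matrix has trace
$\frac23\sum x_k$ and determinant $w^2=\frac13\sum_{k<l}x_kx_l$, which gives
\[
\langle r_{ij}^2\rangle\propto\frac{x_i+x_j+2w}{\left(\frac23\sum x_k+2w\right)^{1/2}}~.
\]
For $x_q=3~{\rm GeV}^{-1}$, this equals $2.657$ and $2.420$ for the $cq$ and $bq$ pairs in $bcq$. The
values in $ccq$ and $bbq$ are $2.669$ and $2.388$. The ratio $A_b/A_c$ is thus 15\% above $m_c/m_b$,
while $\epsilon=-0.014$.

At present $\Delta$ is too poorly known for Eq.~(\ref{main}) to be applied directly. We therefore
combine Eq.~(\ref{product}) with the ratio $A_b/A_c$ and a calculation of $C$. The latter is
dominated by short distances and can be normalized to the splitting
$\Delta_{B_c}=M(B_c^*)-M(B_c)$.

Let $f=T_b^aT_c^a$, which is $-\frac43$ in the meson and $-\frac23$ for the antitriplet pair. At one
loop the box diagram has the color factor $f^2$, the crossed box has $f^2+\frac12C_Af$, and all other
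diagrams are linear in $f$. The $f^2$ term is therefore the abelian two-photon correction to the
hyperfine splitting. Relative to the Fermi energy, that correction is $-3Z\alpha L/\pi$
\cite{recoil}, where
\[
L=\frac{m_bm_c}{m_b^2-m_c^2}\ln\frac{m_b}{m_c}=0.39~.
\]
With $Z\alpha\to-f\alpha_s$, the spin--spin potential at momentum transfer $\mathbf k$ becomes
\begin{equation}
V_{ss}=-\frac{8\pi f\alpha_s}{3m_bm_c}\,\bS_b\cdot\bS_c
\left[1+\frac{\alpha_s}{\pi}\left(3fL+\frac38\ln\frac{\mathbf k^2}{m_bm_c}+K\right)\right].
\end{equation}
The constant $K$ does not depend on $f$. The coefficient of the logarithm is the known value
$(7C_A-2\beta_0)/8$ \cite{PTN} for three light flavors. In the ratio of the baryon to the meson, $K$
and the overall factor $\alpha_s/(m_bm_c)$ cancel:
\begin{equation}
\frac{C}{\Delta_{B_c}}=\frac12\,\frac{|\psi_{bc}(0)|^2}{|\psi_{B_c}(0)|^2}
\left[1+\frac{\alpha_s}{\pi}\left(2L+\frac38\ln\frac{k_{bc}^2}{k_{B_c}^2}\right)\right].
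\label{C}
\end{equation}
Here $k_{bc}$ and $k_{B_c}$ are the logarithmic mean momentum transfers in the two systems.

We can now proceed to the numerical analysis. For the meson we use the static energy
$V_0=-e/r+\sigma r$, with $\sigma=0.20~{\rm GeV}^2$ and $e=0.4\pm0.1$ (for a review see
\cite{Bali}). The static energy of two quarks in the presence of a light one has been computed in
quenched lattice QCD \cite{YSI}. It has the same form, with about half the Coulomb coefficient and a
tension $\sigma'$ that is 10--20\% lower. We take $\sigma'/\sigma=0.8\pm0.2$. The identity
$|\psi(0)|^2=\mu\langle V_0'\rangle/(2\pi)$ \cite{QR} gives
\[
|\psi(0)|^2=\frac{\mu\sigma}{2\pi}\left(1+\lambda\langle\xi^{-2}\rangle\right),\qquad
\xi=(2\mu\sigma)^{1/3}r~,\qquad \lambda=\frac{e\,(2\mu)^{2/3}}{\sigma^{1/3}}~,
\]
with $(e,\sigma)\to(e/2,\sigma')$ for the baryon.

We evaluate the average with the trial density $\exp[-(u\xi)^\nu]$. With
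$g_l=\Gamma(\frac{3+l}{\nu})/\Gamma(\frac3\nu)$, one has $\langle\xi^l\rangle=g_lu^{-l}$, and the
scaled energy is
\[
\tfrac14(\nu+1)\,g_{-2}u^2-\lambda g_{-1}u+g_1/u~.
\]
This family is exact for the Coulomb potential and gives the lowest eigenvalue of the linear one to
one part in $10^4$. The minima are
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $\lambda$ & $\nu$ & $u$ & $\langle\xi^{-2}\rangle$ & $\langle\mathbf p^2\rangle$ (GeV$^2$)\\
\hline
$B_c$ & 1.14 & 1.40 & 1.32 & 2.08 & 0.71\\
$bcq$ & 0.61 & 1.54 & 1.05 & 1.56 & 0.49\\
\hline
\end{tabular}
\end{center}
The ratio of the densities at the origin is $0.46\pm0.06\pm0.09$, with errors from $e$ and $\sigma'$.
For $\alpha_s=0.3$ the bracket in Eq.~(\ref{C}) is $1.06$. Its logarithm, estimated from
$\langle\mathbf p^2\rangle$, contributes only about $-0.01$.

We use $\Delta_{B_c}=60\pm5$~MeV, which lies between the ATLAS measurement of $64.5$~MeV
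\cite{ATLAS} and the lattice value $54(3)$~MeV \cite{HPQCD}. We allow 20\% for higher orders in
Eq.~(\ref{C}), and $A_bA_c/\Lambda\sim2.5$~MeV for the long range spin--spin force mediated by the
light fields. Adding the errors in quadrature, we obtain
\begin{equation}
C=15\pm5~{\rm MeV}~.
\end{equation}

At leading order the ratio $A_b/A_c$ is the same as the ratio of bottom to charm splittings in singly
heavy hadrons. The measured values are $0.32$ for nonstrange mesons, $0.34$ for strange mesons and
$0.30$ for the $\Sigma_Q$ baryons \cite{PDG}. Since $c_1$ is unknown, we take
$A_b/A_c=0.32\pm0.09$. The error is the entire difference between the meson value and
$\kappa_b/\kappa_c$. With the lattice splittings of \cite{Brown}, Eqs.~(\ref{product}) and
(\ref{tan}) give
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & $\Xi_{bc}$ & $\Omega_{bc}$\\
\hline
$\delta_{cc}$ (MeV) & $82.8\pm9.2$ & $83.8\pm5.5$\\
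$\delta_{bb}$ (MeV) & $34.6\pm7.8$ & $35.7\pm5.7$\\
$\sqrt{A_bA_c}$, including $\epsilon$ (MeV) & $35.7\pm4.8$ & $36.5\pm3.6$\\
$A_c$, $A_b$ (MeV) & 63.1, 20.2 & 64.5, 20.6\\
\hline
error of $\varphi$ from $\sqrt{A_bA_c}$ & $+1.2^\circ,\ -0.9^\circ$ & $+0.8^\circ,\ -0.7^\circ$\\
error of $\varphi$ from $A_b/A_c$ & $+1.9^\circ,\ -2.4^\circ$ & $+2.0^\circ,\ -2.4^\circ$\\
error of $\varphi$ from $C$ & $+2.7^\circ,\ -2.4^\circ$ & $+2.6^\circ,\ -2.3^\circ$\\
\hline
\end{tabular}
\end{center}
and the mixing angles are
\begin{equation}
\varphi_{\Xi_{bc}}=27.2^\circ\pm3.5^\circ~,\qquad
\varphi_{\Omega_{bc}}=27.0^\circ\pm3.4^\circ~.
\label{result}
\end{equation}
These errors include estimates of omitted orders and are not rigorous bounds. They are small in
spite of the generous input errors because Eq.~(\ref{tan}) is equivalent to
\[
\tan(60^\circ-2\varphi)=\frac{\sqrt3\,(A_b-C)}{2A_c-A_b-C}~.
\]
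Only the departure from $30^\circ$ has to be calculated, and it is proportional to the difference of
two couplings of order $1/m_b$.

No $bcq$ mass has entered Eq.~(\ref{result}), so the lattice spectrum provides a test. Our couplings
give $M^*-M'=26\pm5$~MeV for the $\Xi_{bc}$ and $27\pm5$~MeV for the $\Omega_{bc}$, to be compared
with $27(9)$ and $27(7)$~MeV \cite{Brown}. They also give $\Delta=46\pm13$ and $47\pm13$~MeV, where
the lattice finds $16(42)$ and $35(27)$~MeV. The lattice value of $M^*-M'$ can alternatively replace
our calculation of $C$. Applying the first row of Eq.~(\ref{matrix}) to the heavier eigenvector, we
get
\begin{equation}
\tan\varphi=\frac{\sqrt3\,(A_c-A_b)}{3(A_c+A_b)-4(M^*-M')}~.
\end{equation}
This route uses no potential. It gives $28^\circ$ and $27^\circ$, with errors about twice as large as
in Eq.~(\ref{result}).

Our angles are $11^\circ$ and $9^\circ$ above those of \cite{AAS}. They support the potential and bag
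model values \cite{RP,AHN,bag} and rule out a small mixing. The range of $\pm10^\circ$ used for the
lifetimes in \cite{CLX} can be narrowed by a factor of about three. Within our errors, the charm quark
and the light fields in the weakly decaying baryon have total spin zero with probability
$\cos^2(30^\circ-\varphi)>0.98$.

To summarize, the product of the two heavy--light hyperfine couplings of a $bcq$ baryon is fixed by
the $bbq$ and $ccq$ splittings, up to corrections of second order in heavy flavor breaking. As a
result, the mixing angle follows from baryon masses through Eq.~(\ref{main}), with an estimated
accuracy of $2^\circ$ once these masses are known. The information available today gives about
$27^\circ\pm3.5^\circ$ for both the $\Xi_{bc}$ and the $\Omega_{bc}$.

\end{document}
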